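\documentclass[11pt]{article}
\usepackage{a4wide,enumerate,mathrsfs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\eeta}{\boldsymbol{\eta}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Superposition Principle\\ for Multidimensional Diffusion Processes}
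\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of D.\ Trevisan's superposition principle \cite{trevisan}: a probability-valued solution of a Fokker-Planck equation, whose Borel coefficients are integrable with respect to the solution, is the curve of $1$-marginals of a solution of the martingale problem. The process is the limit of an Euler scheme whose coefficients are frozen at random points, drawn from the given solution and coupled to the current position. One estimate in total variation, obtained by dominated convergence, controls the scheme. No existence, uniqueness or regularity theorem for stochastic or partial differential equations is used.
\end{abstract}

\section{Introduction}

The purpose of this article is to prove, by elementary means, that solutions of the Fokker-Planck equation
\begin{equation}\label{eq:fpe}
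\partial_t \nu_t = \cL_t^* \nu_t \quad \text{on $(0,T)\times\R^d$,} \qquad \cL f = \tfrac12\, a:\nabla^2 f + b\cdot\nabla f,
\end{equation}
can be lifted to solutions of the martingale problem for $\cL$. The only assumption is that $a$ and $b$ are integrable with respect to $\nu_t(dx)\,dt$. They may be discontinuous and unbounded, $a$ may be degenerate, and uniqueness may fail for both problems.

This statement is known as the superposition principle. For $a=0$ it goes back to Ambrosio, see \cite[Theorem 8.2.1]{ags}. Figalli \cite[Theorem 2.6]{figalli} proved it for diffusions with bounded coefficients, and Trevisan \cite[Theorem 2.5]{trevisan} in the generality above. It is the central result of \cite{trevisan}, where it gives the equivalence between the Eulerian and Lagrangian descriptions of a diffusion. It has since been extended to weaker integrability conditions at infinity \cite{brs}, to non-local operators \cite{rxz} and to conditional McKean-Vlasov equations \cite{lsz}. We prove Trevisan's theorem in full. We do not address these extensions, nor the separate results of \cite[\S 3]{trevisan} on Fokker-Planck equations with Sobolev coefficients.

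The usual proof replaces \eqref{eq:fpe} by an equation with regular coefficients, solves the associated stochastic differential equation, and identifies the marginals of the solution by a uniqueness theorem for the Fokker-Planck equation. We construct the approximating processes directly. On each interval of a time grid with mesh $h$, the process is a Brownian motion with constant covariance $a(\zeta)$ and drift $b(\zeta)$. The point $\zeta=(S,Z)$ is random, and its law is exactly the normalized restriction of $\nu_t(dx)\,dt$ to that interval. The integrability of $a$ and $b$ is therefore inherited by the scheme, and tightness follows quickly.

The main point is to keep $Z$ close to the position of the process. We do so by coupling the position with $Z+\xi$, where $\xi$ is a small noise with a smooth density, independent of $\zeta$. Thanks to this noise, equation \eqref{eq:fpe} implies that one step of the scheme carries the law of $Z+\xi$ almost to the corresponding law for the next interval. More precisely, the sum over all steps of the errors in total variation tends to zero with $h$ (Lemma \ref{lem:consistency}). Errors in total variation are not amplified by later steps, however rough the coefficients are, so no other estimate is needed.

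Section \ref{sec:setting} contains the definitions, the statement and a comparison with earlier proofs, including the ideas that we borrow from them. The proof is in Section \ref{sec:proof}.

\section{Diffusion processes and the superposition principle}\label{sec:setting}

\subsection{Definitions and basic facts}

Fix $d\ge1$ and $T\in(0,\infty)$, and put $Q=(0,T)\times\R^d$. For matrices, $A:B=\sum_{i,j}A^{i,j}B^{i,j}$ and $|A|^2=A:A$. The norm of $L^1(\R^d)$ is $\|\cdot\|_1$. Let $\scrA$ be the space of functions $f$ on $Q$ for which $f$, $\partial_t f$, $\nabla f$ and $\nabla^2 f$ are bounded and continuous. Such functions are Lipschitz, so they extend to $[0,T]\times\R^d$. Those with compact support in $Q$ form $\scrA_c$. On $C([0,T];\R^d)$ we use the evaluations $e_t(\gamma)=\gamma_t$ and the filtration $\cF_t=\sigma(e_s: s\le t)$. Narrow convergence means convergence against bounded continuous functions.

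The coefficients $a:Q\to\R^{d\times d}$ and $b:Q\to\R^d$ are Borel, with $a$ symmetric and non-negative definite, and $\cL$ is as in \eqref{eq:fpe}. The square root $\sigma=a^{1/2}$ is Borel, and $|\sigma|^2=\tr a\le\sqrt d\,|a|$.

\begin{definition}[solutions of FPE's]
Let $(\nu_t)_{t\in[0,T]}\subseteq\scrP(\R^d)$ be a narrowly continuous curve of probability measures, and let $\nu$ be the measure $\nu_t(dx)\,dt$ on $Q$. The curve solves \eqref{eq:fpe} if
\begin{equation}\label{eq:integrability}
\int_Q (|a|+|b|)\,d\nu<\infty
\end{equation}
and
\begin{equation}\label{eq:weak}
\int_Q (\partial_t f+\cL f)\,d\nu=0 \quad\text{for every $f\in\scrA_c$.}
\end{equation}
\end{definition}

\begin{definition}[solutions of MP's]
A probability measure $\eeta$ on $C([0,T];\R^d)$ solves the martingale problem for $\cL$ if
\begin{equation}\label{eq:mp-integrability}
\int\!\!\int_0^T (|a|+|b|)(t,\gamma_t)\,dt\,d\eeta(\gamma)<\infty
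\end{equation}
and, for every $f\in\scrA$,
\begin{equation}\label{eq:martingale}
[0,T]\ni t\mapsto f(t,\gamma_t)-\int_0^t(\partial_t f+\cL f)(r,\gamma_r)\,dr
\end{equation}
is an $(\cF_t)$-martingale under $\eeta$.
\end{definition}

Besides It\^o's formula and the inequalities of Doob and Burkholder-Davis-Gundy, we use two textbook criteria for the tightness in $C([0,T];\R^d)$ of continuous processes $(X^n)_n$ whose initial values are tight. Write $\omega(\gamma,\theta)=\sup_{|t-s|\le\theta}|\gamma_t-\gamma_s|$. The sequence is tight if and only if
\begin{equation}\label{eq:ascoli}
\lim_{\theta\downarrow0}\,\limsup_{n\to\infty}\,\P\big(\omega(X^n,\theta)>\veps\big)=0\quad\text{for every $\veps>0$,}
\end{equation}
see \cite[Theorem 7.3]{billingsley}. By Kolmogorov's criterion \cite[Corollary 16.9]{kallenberg}, it is tight if $\E|X^n_t-X^n_s|^4\le C|t-s|^2$ with $C$ independent of $n$, $s$, $t$.

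The total variation distance is $\dtv(p,q)=\sup_A|p(A)-q(A)|$. It is at most the $L^1$ distance between the densities, when these exist, and $\dtv(\law X,\law Y)\le\P(X\ne Y)$. We need the classical maximal coupling in the following form.

\begin{lemma}[maximal coupling]\label{lem:coupling}
Let $m$ be a probability measure on a Polish space $V$ and let $\Phi:V\to\R^d$ be Borel. Let $X$ be a random vector in $\R^d$, and let $U$ be uniform on $[0,1]$ and independent of $X$. Then there is a Borel map $F$ such that $Y=F(X,U)$ has law $m$ and
\[ \P\big(X\ne\Phi(Y)\big)\le\dtv(\law X,\Phi_\sharp m).\]
\end{lemma}

\begin{proof}
Put $p=\law X$, $q=\Phi_\sharp m$, $\delta=\dtv(p,q)=1-(p\wedge q)(\R^d)$ and $\lambda=\frac{d(p\wedge q)}{dq}\circ\Phi$. Consider the measure
\[ \pi=(\Phi,\mathrm{id})_\sharp(\lambda m)+\delta^{-1}(p-p\wedge q)\otimes\big((1-\lambda)m\big) \]
on $\R^d\times V$, where the second term is omitted if $\delta=0$. Its marginals are $p$ and $m$, and it gives mass at most $\delta$ to $\{(x,y):x\neq\Phi(y)\}$. Disintegrate it as $p(dx)\pi_x(dy)$ and choose $F$ so that $F(x,U)$ has law $\pi_x$, as in \cite[Theorem 6.10]{kallenberg}. Then $(X,Y)$ has law $\pi$.
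\end{proof}

\subsection{Statement of the result}

\begin{theorem}[superposition principle]\label{thm:sp}
For every narrowly continuous solution $(\nu_t)_{t\in[0,T]}\subseteq\scrP(\R^d)$ of \eqref{eq:fpe}, the martingale problem for $\cL$ has a solution $\eeta$ with $(e_t)_\sharp\eeta=\nu_t$ for all $t\in[0,T]$.
\end{theorem}

The hypotheses and the conclusion are those of \cite[Theorem 2.5]{trevisan}.

\begin{remark}[comparison with earlier proofs]
The proof in \cite[Appendix A]{trevisan}, which builds on \cite{figalli}, starts from smooth bounded coefficients. That case uses the Lipschitz regularity of $a^{1/2}$, It\^o's existence theorem, and uniqueness for \eqref{eq:fpe}, which comes from $C^2$ estimates for the backward Kolmogorov equation. Three rounds of approximation then lead to bounded, locally bounded and integrable coefficients. Tightness rests on a specially built coercive functional, the de la Vall\'ee Poussin criterion and martingale inequalities for moderate convex functions. The proofs in \cite{brs,rxz} also pass through a uniqueness theorem for a regularized equation. Our proof has no smooth case and only one round of approximation, and it needs none of the tools just listed. We keep three things from \cite{ags,figalli,trevisan}: the division into approximation, tightness and limit, the convolution of $\nu_t$ with a smooth kernel, and the comparison with continuous coefficients in the last step.

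A second route, which also avoids uniqueness, starts from Echeverr\'ia's theorem \cite[Theorem 4.9.17]{ethier-kurtz} and its extensions by Kurtz and Stockbridge \cite{kurtz-stockbridge}. The idea of approximating by a Markov chain with prescribed marginals is found there. In that approach the transition kernel is obtained by extending and representing a positive linear functional built from a resolvent. The forward equation has to be reduced to a stationary one, rough coefficients are treated as controls, and the continuity of paths is a further step. Here the steps are Gaussian and the paths are continuous from the start.

The closest probabilistic construction that we know is that of Brunick and Shreve \cite{brunick-shreve}. They resample a process at the times of a grid in a way that preserves the law, and hence the integrability, of its coefficients. Their construction starts from an It\^o process that already has the required marginals, whereas here only the equation is given. Lemma \ref{lem:consistency} and the coupling in Proposition \ref{prop:scheme} take the place of that process, and they are the part of the argument that we believe to be new. Summing one-step errors along a stable scheme is the classical principle of Lax and Richtmyer \cite{lax-richtmyer}, and the truncation in Lemma \ref{lem:tight} is standard.
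\end{remark}

\section{The superposition principle via an Euler scheme}\label{sec:proof}

Throughout this section $(\nu_t)_{t\in[0,T]}$ is a fixed solution as in Theorem \ref{thm:sp}. We construct approximating processes, prove that they are tight, and identify their limit points.

\subsection{Approximation}

Let $\rho\in C_c^\infty(\R^d)$ be a probability density and let $W$ be a standard Brownian motion in $\R^d$. For $\zeta\in Q$, the diffusion with coefficients frozen at $\zeta$ is
\[ G_r(\zeta)=r\,b(\zeta)+\sigma(\zeta)W_r,\qquad r\ge0. \]
For $h\in(0,T)$, consider the probability densities
\[ u_t(y)=\int\rho(y-z)\,\nu_t(dz),\qquad w^h_t(y)=\int\E\,\rho\big(y-z-G_h(t,z)\big)\,\nu_t(dz). \]
If $Z$ has law $\nu_t$, $\xi$ has density $\rho$, and $Z$, $\xi$, $W$ are independent, these are the densities of $Z+\xi$ and of $Z+\xi+G_h(t,Z)$. The next lemma is the only place where \eqref{eq:weak} is used.

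\begin{lemma}[consistency]\label{lem:consistency}
For fixed $\rho$,
\[ \cE_\rho(h):=\frac1h\int_0^{T-h}\|w_t^h-u_{t+h}\|_1\,dt\to0\quad\text{as $h\downarrow0$.} \]
\end{lemma}

\begin{proof}
Put
\[ g_\zeta=\tfrac12\,a(\zeta):\nabla^2\rho-b(\zeta)\cdot\nabla\rho,\qquad v_t(y)=\int g_{(t,z)}(y-z)\,\nu_t(dz). \]
Both $\|g_\zeta\|_1$ and $\sup|g_\zeta|$ are at most $C_\rho(|a|+|b|)(\zeta)$. By \eqref{eq:integrability}, $v\in L^1(Q)$, and $t\mapsto v_t(y)$ is integrable for every $y$. We show that $(u_{t+h}-u_t)/h$ and $(w^h_t-u_t)/h$ both converge to $v$ in $L^1$.

Fix $y$ and take $f(t,x)=\chi(t)\rho(y-x)$ in \eqref{eq:weak}, with $\chi\in C_c^\infty(0,T)$. Since $\cL f(t,x)=\chi(t)g_{(t,x)}(y-x)$, the continuous function $t\mapsto u_t(y)$ has weak derivative $v_t(y)$. Hence $u_{t+h}-u_t=\int_0^hv_{t+r}\,dr$. Extending $v$ by zero outside $Q$, we get
\begin{equation}\label{eq:first}
\int_0^{T-h}\Big\|\frac{u_{t+h}-u_t}{h}-v_t\Big\|_1dt\le\sup_{0<r<h}\int_\R\|v_{t+r}-v_t\|_1\,dt.
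\end{equation}
The right hand side tends to zero, because translations are continuous in $L^1(\R^{1+d})$.

Next, for fixed $\zeta$ and $y$, It\^o's formula gives
\[ \E\,\rho\big(y-G_h(\zeta)\big)-\rho(y)=\int_0^h\E\,g_\zeta\big(y-G_r(\zeta)\big)\,dr. \]
Take $\zeta=(t,z)$, replace $y$ by $y-z$ and integrate against $\nu_t(dz)$. The left hand side becomes $w_t^h(y)-u_t(y)$, so
\begin{equation}\label{eq:second}
\int_0^T\Big\|\frac{w^h_t-u_t}{h}-v_t\Big\|_1dt\le\int_Q\bigg[\frac1h\int_0^h\E\,\big\|g_\zeta(\cdot-G_r(\zeta))-g_\zeta\big\|_1\,dr\bigg]\nu(d\zeta).
\end{equation}
The bracket is at most $2\|g_\zeta\|_1$, which is $\nu$-integrable. For each $\zeta$ it tends to zero with $h$, because $G_r(\zeta)\to0$ almost surely as $r\downarrow0$ and translations are continuous in $L^1(\R^d)$. By dominated convergence, the right hand side of \eqref{eq:second} tends to zero. Finally, $\cE_\rho(h)$ is at most the sum of the left hand sides of \eqref{eq:first} and \eqref{eq:second}.
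\end{proof}

\begin{proposition}[Euler scheme]\label{prop:scheme}
For each $n\ge1$ there are a filtered probability space with a Brownian motion $W$, an adapted step process $\zeta^n$ with values in $Q$, and a continuous adapted process
\begin{equation}\label{eq:ito-process}
X^n_t=X^n_0+\int_0^tb(\zeta^n_r)\,dr+\int_0^t\sigma(\zeta^n_r)\,dW_r,\qquad t\in[0,T],
\end{equation}
such that
\begin{enumerate}[(i)]
\item $\E\int_0^T\varphi(\zeta^n_t)\,dt=\int_Q\varphi\,d\nu$, for every $n$ and every Borel $\varphi:Q\to[0,\infty]$;
\item $\zeta^n_t-(t,X^n_t)\to0$ in probability as $n\to\infty$, for every $t\in[0,T]$;
\item $\law X^n_t\to\nu_t$ narrowly as $n\to\infty$, for every $t\in[0,T]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $n$, which we drop from the notation. First choose $\rho$ supported in $\{|y|\le1/n\}$. Then, by Lemma \ref{lem:consistency}, choose an integer $N\ge2$ such that $h=T/N$ satisfies $h\le1/n$ and $\cE_\rho(h)\le1/n$. Put $t_k=kh$ and $Q_k=(t_k,t_{k+1})\times\R^d$. For $0\le k<N$, define a probability measure on $Q\times\R^d$ by
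\[ m_k(ds,dz,d\xi)=h^{-1}\,\nu|_{Q_k}(ds,dz)\,\rho(\xi)\,d\xi. \]
Its image $q_k$ under $\Phi(s,z,\xi)=z+\xi$ has density $h^{-1}\int_{t_k}^{t_{k+1}}u_t\,dt$.

\smallskip
\noindent\emph{Construction.} Take a random vector $X_0$ with law $q_0$, a Brownian motion $W$ and uniform variables $U_0,\dots,U_{N-1}$, all independent. Let $\cG_t$ be generated by $X_0$, $(W_s)_{s\le t}$ and the $U_k$ with $t_k\le t$. Then $W$ is a $(\cG_t)$-Brownian motion.

Suppose that $X$ has been defined up to time $t_k$. Lemma \ref{lem:coupling} gives a Borel function $(S_k,Z_k,\xi_k)$ of $(X_{t_k},U_k)$ which has law $m_k$ and satisfies
\begin{equation}\label{eq:coupled}
\P(X_{t_k}\ne Z_k+\xi_k)\le\delta_k:=\dtv(\law X_{t_k},q_k).
\end{equation}
Set $\zeta_t=(S_k,Z_k)$ for $t\in[t_k,t_{k+1})$, and also for $t=T$ if $k=N-1$. Continue the path by
\[ X_t=X_{t_k}+(t-t_k)\,b(S_k,Z_k)+\sigma(S_k,Z_k)(W_t-W_{t_k}),\qquad t\in[t_k,t_{k+1}]. \]
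This defines adapted processes satisfying \eqref{eq:ito-process}. Property (i) holds because $(S_k,Z_k)$ has law $h^{-1}\nu|_{Q_k}$.

\smallskip
\noindent\emph{Error estimate.} For $k\le N-2$, consider the same step started from $Z_k+\xi_k$:
\[ X'=Z_k+\xi_k+h\,b(S_k,Z_k)+\sigma(S_k,Z_k)(W_{t_{k+1}}-W_{t_k}). \]
By \eqref{eq:coupled}, $\P(X_{t_{k+1}}\ne X')\le\delta_k$. The Brownian increment is independent of $(S_k,Z_k,\xi_k)$, whose law is $m_k$, so $X'$ has density $h^{-1}\int_{t_k}^{t_{k+1}}w^h_t\,dt$. On the other hand, $q_{k+1}$ has density $h^{-1}\int_{t_k}^{t_{k+1}}u_{t+h}\,dt$. The triangle inequality gives
\[ \delta_{k+1}\le\delta_k+\frac1h\int_{t_k}^{t_{k+1}}\|w^h_t-u_{t+h}\|_1\,dt. \]
Since $\delta_0=0$, we obtain $\delta_k\le\cE_\rho(h)\le1/n$ for all $k<N$. As $|\xi_k|\le1/n$ almost surely, \eqref{eq:coupled} yields
\begin{equation}\label{eq:close}
\P\big(|X_{t_k}-Z_k|>1/n\big)\le1/n\quad\text{for $0\le k<N$.}
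\end{equation}

\smallskip
\noindent\emph{Proof of (ii) and (iii).} Fix $t\in[0,T]$ and let $k$ be the index of the step containing $t$, so that $\zeta_t=(S_k,Z_k)$. Then $|S_k-t|\le h$ almost surely, and
\[ \E|X_t-X_{t_k}|\le\int_{Q_k}|b|\,d\nu+\Big(\int_{Q_k}|\sigma|^2\,d\nu\Big)^{1/2}. \]
This tends to zero as $n\to\infty$, by \eqref{eq:integrability} and $\nu(Q_k)=h\le 1/n$. Together with \eqref{eq:close}, it proves (ii). The law of $Z_k$ is $h^{-1}\int_{t_k}^{t_{k+1}}\nu_s\,ds$, which tends to $\nu_t$ by narrow continuity. Since $X_t-Z_k\to0$ in probability, (iii) follows.
\end{proof}

\subsection{Tightness}

\begin{lemma}\label{lem:tight}
The processes $X^n$ of Proposition \ref{prop:scheme} are tight in $C([0,T];\R^d)$.
\end{lemma}

\begin{proof}
The initial values are tight by (iii). For $K>0$ put $D_K=\{|a|+|b|>K\}\subseteq Q$, and define $Y^{n,K}$ by the right hand side of \eqref{eq:ito-process}, with $b$ and $\sigma$ replaced by zero on $D_K$. Its integrands are bounded uniformly in $n$, so the Burkholder-Davis-Gundy inequality gives
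\[ \E|Y^{n,K}_t-Y^{n,K}_s|^4\le C(K,T,d)\,|t-s|^2. \]
By Kolmogorov's criterion, $(Y^{n,K})_n$ is tight for each $K$, and so it satisfies \eqref{eq:ascoli}. By Doob's inequality and (i),
\[ \E\sup_{t\le T}|X^n_t-Y^{n,K}_t|\le\int_{D_K}|b|\,d\nu+2\Big(\int_{D_K}|\sigma|^2\,d\nu\Big)^{1/2}=:\tau_K. \]
The number $\tau_K$ does not depend on $n$, and it tends to zero as $K\to\infty$ by \eqref{eq:integrability}. For every $\veps>0$,
\[ \P\big(\omega(X^n,\theta)>3\veps\big)\le\P\big(\omega(Y^{n,K},\theta)>\veps\big)+\tau_K/\veps. \]
Letting $n\to\infty$, then $\theta\downarrow0$, then $K\to\infty$, we obtain \eqref{eq:ascoli} for $(X^n)_n$.
\end{proof}

\subsection{Limit and proof of Theorem \ref{thm:sp}}

By Lemma \ref{lem:tight} and Prokhorov's theorem, the laws of $X^n$ converge narrowly, along a subsequence, to a probability measure $\eeta$ on $C([0,T];\R^d)$. By (iii), $(e_t)_\sharp\eeta=\nu_t$ for every $t\in[0,T]$. In particular, \eqref{eq:mp-integrability} follows from \eqref{eq:integrability}. It remains to check the martingale property.

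Let $f\in\scrA$, normalized so that $|\nabla f|\le1$ and $|\nabla^2f|\le1$. Let $0<s<t<T$, and let $H$ be a continuous $\cF_s$-measurable function on $C([0,T];\R^d)$ with $|H|\le1$. Write $c=(a,b)$, and give such pairs the norm $|c|=|a|+|b|$. For any pair of coefficients $\bar c=(\bar a,\bar b)$ in $L^1(\nu)$, put
\[ M^{\bar c}(\gamma)=f(t,\gamma_t)-f(s,\gamma_s)-\int_s^t\big(\partial_tf+\tfrac12\,\bar a:\nabla^2f+\bar b\cdot\nabla f\big)(r,\gamma_r)\,dr. \]
We claim that $\int HM^c\,d\eeta=0$.

Let $\bar c$ be continuous with compact support in $Q$. Then $HM^{\bar c}$ is bounded and continuous on $C([0,T];\R^d)$. It\^o's formula for \eqref{eq:ito-process} gives
\[ \Big|M^{\bar c}(X^n)-\int_s^t\nabla f(r,X^n_r)\cdot\sigma(\zeta^n_r)\,dW_r\Big|\le\int_0^T|c(\zeta^n_r)-\bar c(r,X^n_r)|\,dr. \]
By (i), the stochastic integral is an increment of a square integrable martingale, so its product with $H(X^n)$ has mean zero. Using (i) once more,
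\[ \big|\E\,[(HM^{\bar c})(X^n)]\big|\le\int_Q|c-\bar c|\,d\nu+\E\int_0^T|\bar c(\zeta^n_r)-\bar c(r,X^n_r)|\,dr. \]
Since $\bar c$ is bounded and uniformly continuous, the last term tends to zero by (ii) and dominated convergence. Hence $|\int HM^{\bar c}\,d\eeta|\le\int_Q|c-\bar c|\,d\nu$. Since $\eeta$ has marginals $\nu_t$, we also have $\int|M^c-M^{\bar c}|\,d\eeta\le\int_Q|c-\bar c|\,d\nu$. Therefore
\[ \Big|\int HM^c\,d\eeta\Big|\le2\int_Q|c-\bar c|\,d\nu. \]
The right hand side can be made arbitrarily small, because $C_c(Q)$ is dense in $L^1(\nu)$. This proves the claim.

By a monotone class argument, the claim extends to every bounded $\cF_s$-measurable $H$. Thus \eqref{eq:martingale} is a martingale on $(0,T)$. By \eqref{eq:mp-integrability}, this process is $\eeta$-almost surely continuous on $[0,T]$ and is dominated by an integrable random variable. Letting $s\downarrow0$ and $t\uparrow T$ extends the martingale property to $[0,T]$, and Theorem \ref{thm:sp} is proved. \qed

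\end{document}
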